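# A short proof of recurrence and return probability bounds for the random walk driven by the planar Gaussian free field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup, Ding and Goswami proved that the random walk on $\mathbb Z^2$ with conductances $e^{\gamma(\eta_x+\eta_y)}$, where $\eta$ is the pinned Gaussian free field, is recurrent and has return probability $T^{-1}\exp O((\log T)^{1/2+\delta})$ with high probability. We give a short proof from textbook facts, for every $\gamma>0$. It yields almost sure bounds with the smaller error $\exp O(\sqrt{\log T\log\log T})$. Exit times and displacement follow with the same precision.

## 1. Introduction

Identify $\mathbb Z^2$ with $\mathbb Z+i\mathbb Z$ and put $B_n=[-n,n]^2\cap\mathbb Z^2$. Under $\mathbb P$, let $\eta$ be the centred Gaussian field whose covariance $G(x,y)$ is the Green function of simple random walk killed at $0$. Fix $\gamma>0$ and set
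$$c_{xy}=e^{\gamma(\eta_x+\eta_y)}\quad(x\sim y),\qquad \mu(x)=\sum_{y\sim x}c_{xy}.$$
Under $P^x_\eta$, the walk $X$ starts at $x$ and jumps from $u$ to $v\sim u$ with probability $c_{uv}/\mu(u)$. Let $\tau_r$ be its exit time from $B_r$. Define
$$\ell(t)=\sqrt{\log t\,\log\log t},\qquad \gamma_c=\sqrt{\pi/2},\qquad 
\psi=\begin{cases}2+2(\gamma/\gamma_c)^2,&\gamma\le\gamma_c,\\ 4\gamma/\gamma_c,&\gamma>\gamma_c.\end{cases}$$

**Theorem.** *For every $\gamma>0$ there is $C<\infty$ such that the following hold for almost every $\eta$.*

*(a) The walk is recurrent.*

*(b) For all large $T$, $\ T^{-1}e^{-C\ell(T)}\le P^0_\eta(X_{2T}=0)\le T^{-1}e^{C\ell(T)}$.*

*(c) For all large $r$, $\ r^\psi e^{-C\ell(r)}\le E^0_\eta\tau_r\le r^\psi e^{C\ell(r)}$.*

*(d) As $T\to\infty$, $\ P^0_\eta\big(T^{1/\psi}e^{-C\ell(T)}\le |X_T|\le T^{1/\psi}e^{C\ell(T)}\big)\to1$.*

Since $\ell(T)=o((\log T)^{1/2+\delta})$ for every $\delta>0$, parts (a) and (b) contain the main theorem of Biskup, Ding and Goswami [4, Theorem 1.1]. Parts (c) and (d) contain their Theorems 1.2 and 1.3. We also recover the resistance upper bounds of their Theorem 1.4. We neither need nor reprove its almost sure lower bound.

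### Earlier work

The proof in [4], also presented in [3], is the only one I know for this model and all $\gamma$. It develops generalized series and parallel laws, and a smoothing decomposition of the field. It then adapts Tassion's Russo–Seymour–Welsh (RSW) induction over scales. The lower bound on the return probability requires a further estimate on a difference of resistances, obtained from a concentric decomposition and a quantitative law of the iterated logarithm.

Lee [11] obtained spectral dimension $2$ and walk dimension $\psi$, taking the estimates of [4] as input. For small disorder and regularized continuum fields, Ding and Wang [6] proved tightness, and Armstrong, Bou-Rabee and Kuusi [1] proved a scaling limit.

### What is new

Two steps replace the machinery just described.

1. **The lattice field is conformally invariant up to errors of bounded variance** (Lemma 2). Their maximum is $O(\sqrt{\log n})$, which we can afford. RSW then takes one explicit conformal map and no induction. Conformal maps were introduced for this purpose by Dubédat and Falconet [7], developed in [5], and applied to resistances in [6]. Those works use regularized continuum fields. Here the idea applies directly to $\eta$.
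2. **The lower bound on the return probability follows by averaging over the starting point** (Lemma 6). We apply the killed transition operator to a cutoff function of small energy. No voltage estimate is needed. The use of annulus capacity together with stationarity is in the spirit of [11].

From [4] we keep the use of duality, Gaussian concentration and chains of rectangles. Our volume estimate is a standard truncated second moment argument, as in [2]. We use neither the FKG inequality nor the Gibbs–Markov property. To my knowledge, the almost sure error terms in (b)–(d) are also new.

### Conventions and standard facts

Throughout, $n$ is a large integer, $L=\log n$ and $\ell=\ell(n)$. Positive constants $c,C$ may change from line to line and do not depend on $n$. For $U\subset\mathbb Z^2$ put
$$\mathcal E_U(f)=\sum_{\text{edges }xy\text{ in }U}c_{xy}(f(x)-f(y))^2,\qquad \|f\|_U^2=\sum_{x\in U}\mu(x)f(x)^2 .$$
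We omit $U$ when $U=\mathbb Z^2$. We use four standard facts.

**Potential kernel** [9, Chapter 4]. We have $G(x,y)=a(x)+a(y)-a(x-y)$, where $a(0)=0$, $\sum_{y\sim x}(a(y)-a(x))=4\cdot 1_{x=0}$, and
$$a(x)=g\log|x|+\text{const}+O(|x|^{-2}),\qquad g=2/\pi .$$
In particular $\eta_{x+\cdot}-\eta_x$ has the law of $\eta$.

**Networks** [12, Chapter 2]. The effective conductance between two sets is the least energy of a function equal to $0$ on one and $1$ on the other. The minimizer takes values in $[0,1]$. The reciprocal of the conductance is the least energy $\sum_e\theta_e^2/c_e$ of a unit flow between the sets. The walk is recurrent if and only if $\inf\mathcal E(f)=0$, the infimum being over finitely supported $f$ with $f(0)=1$.

**Gaussian tilting.** If $\xi$ and a process $Y$ are jointly centred Gaussian, then $Y$ under $e^{\xi-\operatorname{Var}(\xi)/2}\,\mathbb P$ has the law of $Y+\operatorname{Cov}(Y,\xi)$ under $\mathbb P$.

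**Gaussian concentration** [10]. If a Gaussian vector $Y$ has coordinate variances at most $\sigma^2$ and $\Phi$ is $1$-Lipschitz for the supremum norm, then $\mathbb P(|\Phi(Y)-\mathbb E\Phi(Y)|>t\sigma)\le2e^{-t^2/2}$.

If $\mathcal C$ is an effective conductance or resistance, then $\log\mathcal C$ is a $2\gamma$-Lipschitz function of the field. So if $\mathcal C$ depends only on the field in $B_{n^3}$, then
$$\mathbb P\big(|\log\mathcal C-\mathbb E\log\mathcal C|>t\sqrt L\big)\le2e^{-ct^2}.\tag{1}$$
Adding a constant $s$ to the field changes $\log\mathcal C$ by $\pm2\gamma s$, and $\mathbb E\eta_x=0$. Hence *$\mathbb E\log\mathcal C$ is unchanged by translations and rotations of the lattice.*

Finally, suppose $D$ is the largest absolute value of $O(n^2)$ centred Gaussians of bounded variance. A union bound gives
$$\mathbb ED\le C\sqrt L,\qquad \mathbb P(D>C\sqrt L)\le1/n.\tag{2}$$

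## 2. The field as a white noise integral

Let $H$ be the real Hilbert space of square integrable functions $\mathbb C\to\mathbb C$, with $\langle u,v\rangle=\frac1{2\pi}\operatorname{Re}\int u\bar v$. Let $W$ be white noise on $H$. That is, the variables $W(u)$ are centred Gaussian with covariance $\langle u,v\rangle$.

Write $\lfloor z\rfloor$ for the coordinatewise integer part. Define
$$k(z)=g^{-1}\big[(a(y+1)-a(y))-i\,(a(y+i)-a(y))\big],\qquad y=\lfloor z\rfloor,$$
and $k_x=k(\cdot-x)$ for $x\in\mathbb Z^2$. By the expansion of $a$,
$$k\text{ is bounded},\qquad |k(z)-1/z|\le C\min(|z|^{-1},|z|^{-2}).\tag{3}$$
Thus $|k_x(z)-k_y(z)|\le C|x-y|/\operatorname{dist}(z,\{x,y\})^2$. It follows that $k_x-k_y\in H$ and
$$\big\|(k_x-k_y)\,1_{\operatorname{dist}(\cdot,\{x,y\})\ge r}\big\|_H\le C|x-y|/r.\tag{4}$$

Summation by parts, whose boundary terms on $B_r$ are $O(1/r)$, gives
$$g\,\langle k_x-k_0,k_y-k_0\rangle=\frac1{2\pi g}\sum_{\text{edges }e}\nabla_eG(x,\cdot)\,\nabla_eG(y,\cdot)=G(x,y).$$
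We may therefore take
$$\eta_x=\sqrt g\;W(k_x-k_0).\tag{5}$$

Let $v_x^{r,s}(z)=(z-x)^{-1}1_{r<|z-x|<s}$. Integrating over circles centred at $x$ and using Cauchy's formula, we get
$$\big\langle(\cdot-y)^{-1},v_x^{r,s}\big\rangle=\log^+\frac{s}{r\vee|x-y|}.\tag{6}$$
Here the bracket denotes the same integral as before, which converges absolutely. In particular
$$\chi_x(t)=W\big(v_x^{ne^{-t},\,n}\big),\qquad 0\le t\le L,$$
is a standard Brownian motion. Write $\chi_x=\chi_x(L)$.

**Lemma 1.**

*(i) If $x\in B_n$ and $|y-x|\le1$, then $\operatorname{Var}\big(\eta_y-\sqrt g(\chi_x-\chi_0)\big)\le C$.*

*(ii) Uniformly in $x,y\in\mathbb Z^2$,*
$$\operatorname{Cov}(\eta_y,\chi_x)=\sqrt g\Big(\log^+\frac n{1\vee|x-y|}-\log^+\frac n{1\vee|x|}\Big)+O(1).$$

*(iii) If $r=|x-y|/2\in[1,n/3]$ and $t=\log(n/r)$, then $\chi_x-\chi_x(t)$, $\chi_y-\chi_y(t)$ and the pair $(\chi_x(t),\chi_y(t))$ are independent.*

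*Proof.* (i) Neighbouring increments of $\eta$ have bounded variance, so take $y=x$. On the disc $|z|\le4n$ we have $|k_x-v_x^{1,n}|\le C/n+C(1+|z-x|)^{-2}$, which has bounded norm there. The same holds with $0$ in place of $x$. Off this disc $v_x^{1,n}$ and $v_0^{1,n}$ vanish, and (4) applies.

(ii) By (3), $k_y-(\cdot-y)^{-1}$ has bounded norm in $L^{3/2}(\mathbb C)$. Also $v_x^{1,n}$ has bounded norm in $L^3(\mathbb C)$. Apply Hölder's inequality and (6).

(iii) The support of $v_x^{1,r}$ is disjoint from those of $v_y^{1,r}$ and $v_x^{r,n}$. On it, $v_y^{r,n}=(\cdot-y)^{-1}$, so $\langle v_y^{r,n},v_x^{1,r}\rangle=0$ by (6). The same holds with $x$ and $y$ exchanged. ∎

**Lemma 2 (conformal invariance).** *Let $F$ be holomorphic and injective on a neighbourhood of a closed rectangle $Q\ni0$. Put $\varphi(x)=\lfloor nF(x/n)\rfloor$. Then $\eta$ can be coupled with a copy $\eta'$ so that*
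$$\operatorname{Var}\big(\eta_x-\eta'_{\varphi(x)}+\eta'_{\varphi(0)}\big)\le C(F,Q)\qquad\text{for all }x\in nQ\cap\mathbb Z^2 .$$

*Proof.* Fix a bounded open set $U\supset Q$ whose closure lies in the domain of $F$. Put $F_n(z)=nF(z/n)$. The difference quotient of $F$ is holomorphic in both variables and never vanishes. Hence, for $z,x\in nU$,
$$c\le\frac{|F_n(z)-F_n(x)|}{|z-x|}\le C,\qquad \frac{F_n'(z)}{F_n(z)-F_n(x)}=\frac1{z-x}+O(1/n).\tag{7}$$

Let $F^*v=1_{nU}\,(v\circ F_n)\,F_n'$. A change of variables gives $\|F^*v\|_H=\|v1_{nF(U)}\|_H$. So if $\widetilde W$ is an independent white noise, then
$$W'(v)=W(F^*v)+\widetilde W\big(v1_{\mathbb C\setminus nF(U)}\big)$$
is again a white noise. Define $\eta'$ from $W'$ by (5).

With $u=k_x-k_0$ and $v=k_{\varphi(x)}-k_{\varphi(0)}$, the variance in question is $g$ times
$$\|(u-F^*v)1_{nU}\|_H^2+\|u1_{\mathbb C\setminus nU}\|_H^2+\|v1_{\mathbb C\setminus nF(U)}\|_H^2 .$$
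The last two terms are bounded by (4). By (3) and (7),
$$|k_x(z)-F^*k_{\varphi(x)}(z)|\le C/n+C(1+|z-x|)^{-2}\qquad(z\in nU),$$
and likewise with $0$ in place of $x$. This bounds the first term. ∎

## 3. Crossing rectangles

Let $\mathcal C(p,q)$ be the effective conductance between the left and right sides of the lattice rectangle $[0,p]\times[0,q]$, using only edges of that rectangle. It decreases in $p$ and increases in $q$. Put $m(p,q)=\mathbb E\log\mathcal C(p,q)$.

**Proposition 3.** *We have $m(n,4n)\le C\sqrt L$ and $m(2n,n)\ge-C\sqrt L$.*

*Proof.* Put $m_{\rm easy}=m(n,4n)$ and $m_{\rm hard}=m(4n+1,n-1)\le m(2n,n)$. It suffices to prove
$$|m_{\rm easy}+m_{\rm hard}|\le C\sqrt L\qquad\text{and}\qquad m_{\rm easy}\le m_{\rm hard}+C\sqrt L.\tag{8}$$

*Duality.* Delete the edges along the left and right sides of $[0,n]\times[0,4n]$, as they carry no current. The planar dual is the grid $[\frac12,n-\frac12]\times[-\frac12,4n+\frac12]$, where the edge crossing $e$ has conductance $1/c_e$. Rotation by a right angle identifies unit flows from left to right with gradients of dual functions equal to $0$ on the bottom and $1$ on the top. This identification preserves energy. So the dual bottom-to-top conductance is $1/\mathcal C(n,4n)$.

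Translate the dual grid onto $[0,n-1]\times[0,4n+1]$. Its edge conductances agree, up to factors $e^{\pm2\gamma D}$, with those defined by the field $-\eta$. Here $D$ is a maximum of $O(n^2)$ absolute increments of $\eta$ over bounded distances. Since $-\eta$ has the law of $\eta$, (2) gives the first bound in (8).

*Comparison.* Let $Q=[0,1]\times[0,4]$ and $\varepsilon=e^{-50}/2$. Cut the left side of $Q$ into equal segments $I$, and the right side into equal segments $J$, of length at most $\varepsilon$. Let $\mathcal C_{IJ}$ be the conductance between $nI$ and $nJ$ in $nQ$, with minimizer $f_{IJ}$ vanishing on $nI$. The test function $\min_I\max_Jf_{IJ}$ shows that
$$\mathcal C(n,4n)\le\sum_{I,J}\mathcal C_{IJ}.$$
The number of terms is a constant. By (1), it is enough to prove $\mathbb E\log\mathcal C_{IJ}\le m_{\rm hard}+C\sqrt L$ for each pair.

Choose $p\in I$ and $q\in J$. On the strip $-\varepsilon<\operatorname{Re}z<1+\varepsilon$, define
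$$F(z)=\frac i2+\frac1{10}\big[\log(z-p+\varepsilon)-\log(q+\varepsilon-z)\big].$$
Both logarithms are taken of numbers with positive real part, so $0<\operatorname{Im}F<1$. The map $F$ is injective because $e^{10F}$ is a Möbius map. The choice of $\varepsilon$ gives $\operatorname{Re}F\le-5$ on $I$ and $\operatorname{Re}F\ge5$ on $J$.

Take $\varphi$ and $\eta'$ from Lemma 2, and use primes for the network of $\eta'$. Let $f$ be the minimizer for $\mathcal C'(4n+1,n-1)$, equal to $0$ on the left side and $1$ on the right side. Extend it by these constants to the strip $\mathbb Z\times[0,n-1]$, which does not change its energy. Then $f\circ\varphi$ is defined on $nQ\cap\mathbb Z^2$, and it equals $0$ on $nI$ and $1$ on $nJ$.

For each edge $xy$ of $nQ$, join $\varphi(x)$ to $\varphi(y)$ by a shortest lattice path. These paths stay in the strip. By (7), their lengths are bounded, and each edge lies on a bounded number of them. Cauchy–Schwarz along the paths gives
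$$\mathcal C_{IJ}\le\mathcal E_{nQ}(f\circ\varphi)\le C\,e^{2\gamma(D'-\eta'_{\varphi(0)})}\,\mathcal C'(4n+1,n-1),$$
where $D'$ is the maximum of $|\eta_x-\eta'_u+\eta'_{\varphi(0)}|$ over lattice points with $x\in nQ$ and $|u-\varphi(x)|\le C$. Lemma 2 and (2) give $\mathbb ED'\le C\sqrt L$, and $\mathbb E\eta'_{\varphi(0)}=0$. Taking logarithms and expectations proves (8). ∎

Define the annulus capacity and the resistance from $0$ to $x$ in $B_n$ by
$$\operatorname{Cap}_n=\min\{\mathcal E(f):f=1\text{ on }B_n,\ f=0\text{ off }B_{2n}\},\qquad R_n(x)=\sup_f\frac{(f(0)-f(x))^2}{\mathcal E_{B_n}(f)}.$$

**Corollary 4.** *For all $t\ge0$ and $x\in B_n$,*
$$\mathbb P\big(\operatorname{Cap}_n>e^{t\sqrt L}\big)\le Ce^{-ct^2},\qquad \mathbb P\big(R_n(x)>e^{t\sqrt L}\big)\le CLe^{-ct^2}.$$

*Proof.* Consider $[n,2n]\times[-2n,2n]$ and its three rotations about $0$. In each, take the minimizer equal to $1$ on the inner long side and $0$ on the outer one. Extend it by $1$ to the rest of $B_{2n}$. The minimum of these four functions, extended by zero, shows that $\operatorname{Cap}_n$ is at most the sum of the four conductances. Proposition 3 and (1) give the first bound.

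For the second bound, fix $f$. Let $\Lambda\subset B_n$ be a rectangle, with conductance $\mathcal C_\Lambda$ between its short sides. We claim that some path joining these sides in $\Lambda$ carries total variation of $f$ at most $(\mathcal E_{B_n}(f)/\mathcal C_\Lambda)^{1/2}$. This is Duffin's extremal length bound [8]. To see it, give each edge $e$ the length $|\nabla_ef|$. Let $d$ be the distance in $\Lambda$ from one short side, and let $\rho$ be its minimum on the other. If $\rho>0$, the test function $\min(d/\rho,1)$ gives $\mathcal C_\Lambda\le\mathcal E_\Lambda(f)/\rho^2$, as claimed.

The points $0$ and $x$ lie in a common lattice square $\Sigma\subset B_n$ whose side is the power of two in $(n,2n]$. For each $y\in\{0,x\}$, pass repeatedly from $\Sigma$ to a closed quarter containing $y$, until a unit square is reached. Collect the top, bottom, left and right halves of all these squares. For a unit square, collect its four edges instead. This gives $O(L)$ rectangles.

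If we choose a lengthwise crossing of each rectangle, their union connects $0$ to $x$. Indeed, in each square the horizontal crossings meet the vertical ones, and one of the horizontal crossings also crosses the next smaller square. Therefore
$$R_n(x)^{1/2}\le\sum_\Lambda\mathcal C_\Lambda^{-1/2}.$$
Each $\Lambda$ satisfies $\mathbb E\log\mathcal C_\Lambda\ge-C\sqrt L$, by Proposition 3, or trivially if $\Lambda$ has bounded size. Apply (1) and a union bound. ∎

## 4. Recurrence

By Corollary 4, there is a constant $A$ with $\mathbb P(\operatorname{Cap}_n\le e^{A\sqrt L})\ge1/2$ for all large $n$. Define $s$ by $2\gamma s\sqrt g=A+2$, and let
$$\mathbb Q=e^{s\chi_0/\sqrt L-s^2/2}\,\mathbb P .$$
By Lemma 1(ii), this tilt shifts $\eta_y$ by $-s\sqrt{gL}+o(1)$, uniformly over $|y|\ge n$. Only these values enter $\operatorname{Cap}_n$. Using Cauchy–Schwarz for the second inequality, we get
$$\tfrac14\le\mathbb Q\big(\operatorname{Cap}_n\le e^{-\sqrt L}\big)^2\le e^{s^2}\,\mathbb P\big(\operatorname{Cap}_n\le e^{-\sqrt L}\big).$$
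Hence $\inf_n\operatorname{Cap}_n=0$ with probability at least $e^{-s^2}/4$. On this event the walk is recurrent.

Formula (5) expresses $\eta_x$ as a series in the independent variables $W(1_\Sigma)$ and $W(i1_\Sigma)$, where $\Sigma$ runs over the unit lattice squares. Since $k$ is bounded, changing finitely many of these variables changes $\eta$ by a bounded function. This changes the conductances by bounded factors, and so preserves recurrence. Kolmogorov's zero–one law proves part (a). ∎

## 5. Volume and a local Sobolev inequality

Let $S_n(x)$ be the least constant such that, for all $f$,
$$f(x)^2\le S_n(x)\Big(\mathcal E_{x+B_n}(f)+n^{-\psi}\|f\|^2_{x+B_n}\Big).\tag{9}$$
The function $\log S_n(x)$ is $2\gamma$-Lipschitz in the field, and it decreases by $2\gamma s$ when a constant $s$ is added to the field. So $\mathbb E\log S_n(x)$ does not depend on $x$, and (1) applies to $S_n(x)$ for $x\in B_{n^2}$.

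**Proposition 5.** *There is a constant $C_0$ with the following property. Put $K_n=e^{C_0\ell(n)}$. For large $n$, and any fixed $y\in B_n$ and $x\in B_{n^2}$, each of the inequalities*
$$\operatorname{Cap}_n\le K_n,\qquad R_n(y)\le K_n,\qquad \mu(B_n)\le n^\psi K_n,\qquad S_n(x)\le K_n$$
*fails with probability at most $L^{-2}$.*

*Proof.* The first two follow from Corollary 4. For the others, put $\beta=2\gamma\sqrt g$ and $b=\min(\beta,2)$. Then
$$\psi=(2+b^2/2)\,\beta/b=2+b^2/2+(\beta-b)b .$$
By Lemma 1(i), (2) and the Gaussian tail of $\chi_0$, with probability at least $1-L^{-3}$ we have
$$|\log\mu(x)-\beta\chi_x|\le C\ell\qquad\text{for all }x\in B_n.\tag{10}$$

*The volume.* By Markov's inequality, $\sum_{x\in B_n}e^{b\chi_x}\le CL^3n^{2+b^2/2}$ with probability at least $1-L^{-3}$. Since $\sum e^{\beta\chi_x}\le(\sum e^{b\chi_x})^{\beta/b}$, the bound on $\mu(B_n)$ follows from (10).

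*The Sobolev constant.* We look for a set of mass about $n^\psi$ whose points have small resistance to $0$. Let $V=\{x\in\mathbb Z^2:|x-n/2|\le n/4\}$. For a large constant $A$, call $x\in V$ *good* if
$$\chi_x(t)\le bt+1\ \text{ for all }t\le L,\qquad \chi_x\ge bL-A\ell,\qquad R_n(x)\le e^{A\ell}.$$
Let $\Gamma$ be the set of good points, and put
$$M_x(t)=e^{b\chi_x(t)-b^2t/2},\qquad Z=\frac1{|V|}\sum_{x\in\Gamma}M_x(L).$$

Under $M_x(L)\,\mathbb P$, the process $\chi_x(t)-bt$ is a standard Brownian motion. By the reflection principle, the first condition has probability at least $c/\sqrt L$. By Lemma 1(ii) and $|x|\ge n/4$, this tilt shifts $\eta$ by a function bounded below by $-C$. It therefore increases resistances by at most a constant factor. For large $A$, the Gaussian tail bound and Corollary 4 show that the other two conditions each fail with tilted probability at most $1/L$. Thus
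$$\mathbb EZ\ge c/\sqrt L .$$

For $x,y\in V$, put $r=\max(1,|x-y|/2)$ and $t=\log(n/r)$. By Lemma 1(iii), or trivially if $r=1$,
$$\mathbb E\big[M_x(L)M_y(L)1_{x,y\in\Gamma}\big]\le\mathbb E\big[M_x(t)M_y(t)1_{\chi_y(t)\le bt+1}\big]\le e^{b+b^2t/2}\le e^2(n/r)^2 .$$
Summing gives $\mathbb EZ^2\le CL$. By the Paley–Zygmund inequality, with probability at least $cL^{-2}$ both $Z\ge c/\sqrt L$ and (10) hold. In that case
$$\mu(\Gamma)\ge e^{-C\ell}\,e^{(\beta-b)(bL-A\ell)}\,e^{b^2L/2}\,|V|\,Z\ge n^\psi e^{-C\ell}.$$

For $x\in\Gamma$ and every $f$, we have $f(0)^2\le2e^{A\ell}\mathcal E_{B_n}(f)+2f(x)^2$. Averaging over $\Gamma$ with weights $\mu$ gives
$$\mathbb P\big(\log S_n(0)\le C\ell\big)\ge cL^{-2}.$$
By (1), this forces $\mathbb E\log S_n(0)\le C\ell$ with a larger $C$. A second use of (1) proves the bound for each $x\in B_{n^2}$. ∎

## 6. The walk

Put $T_n=\lfloor n^\psi\rfloor$ and $N_n=\lceil nK_n^2\rceil$. Consider the escape probability
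$$e_n(x)=P^x_\eta\big(X\text{ leaves }x+B_{3N_n}\text{ by time }T_n\big).$$
The transition probabilities depend only on increments of $\eta$. Hence the law of $e_n(x)$ does not depend on $x$.

**Lemma 6.** *For large $n$, $\ \mathbb E\,e_n(0)^2\le3L^{-2}$.*

*Proof.* Write $T=T_n$ and $N=N_n$. For large $n$ we have $N\le n^2$, and hence $K_N\le K_n^2$. Let $\phi$ be the minimizer for $\operatorname{Cap}_N$, and let $\mathsf P$ be the transition operator of the walk killed on leaving $B_{2N}$. Put
$$w=\phi-\mathsf P^T\phi,$$
extended by zero off $B_{2N}$. Since $0\le\phi\le1$ and $\phi=1$ on $B_N$,
$$w(x)\ge P^x_\eta(\tau_{2N}\le T)\ge e_n(x)\qquad(x\in B_N).$$

The operator $\mathsf P$ is a self-adjoint contraction for the inner product weighted by $\mu$, and $\mathcal E(f)=\langle f,(I-\mathsf P)f\rangle_\mu$ for $f$ supported in $B_{2N}$. For $\lambda\in[-1,1]$ we have $0\le1-\lambda^T\le\min(2,T(1-\lambda))$. Expanding $\phi$ in eigenfunctions therefore gives
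$$\mathcal E(w)\le4\operatorname{Cap}_N,\qquad \|w\|^2\le2T\operatorname{Cap}_N .$$

Apply (9) to $w$ at every $x\in B_N$ and sum. Each vertex or edge lies in at most $|B_n|$ of the boxes $x+B_n$, so
$$\sum_{x\in B_N}\frac{e_n(x)^2}{S_n(x)}\le|B_n|\big(\mathcal E(w)+n^{-\psi}\|w\|^2\big)\le6\,|B_n|\operatorname{Cap}_N .$$
Using stationarity, $e_n\le1$ and Proposition 5, we conclude that
$$\begin{aligned}
\mathbb E\,e_n(0)^2&=\frac1{|B_N|}\sum_{x\in B_N}\mathbb E\,e_n(x)^2\\
&\le\mathbb P(\operatorname{Cap}_N>K_N)+\max_{x\in B_N}\mathbb P(S_n(x)>K_n)+6K_nK_N\frac{|B_n|}{|B_N|}\\
&\le2L^{-2}+C/K_n\le3L^{-2}.\qquad∎
\end{aligned}$$

From now on, $n$ runs through powers of two, along which $L^{-2}$ is summable. By Lemma 6, Proposition 5 and the Borel–Cantelli lemma, almost surely
$$e_n(0)\to0,\qquad\text{and eventually}\quad S_n(0)\le K_n,\quad R_n((n,0))\le K_n,\quad \mu(B_n)\le n^\psi K_n .$$
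Fix such an $\eta$. By monotonicity, $\mu(B_r)\le r^\psi e^{C\ell(r)}$ for all large $r$.

**Proof of (b).** Given a large $T$, let $n$ be the least power of two with $n^\psi\ge T$. Let $\mathsf P$ now be the transition operator without killing. Let $\nu$ be its spectral measure for the vector $\delta=1_{\{0\}}/\mu(0)$. Then
$$q:=\frac{P^0_\eta(X_{2T}=0)}{\mu(0)}=\int_{-1}^1\lambda^{2T}\,d\nu(\lambda).$$
The function $f=(I+\mathsf P)\mathsf P^{2T}\delta$ satisfies $f(0)=q$, because the walk cannot return at odd times. It also satisfies $\|f\|^2\le4q$ and
$$\mathcal E(f)=\int(1-\lambda)(1+\lambda)^2\lambda^{4T}\,d\nu\le2q\max_{0\le s\le1}(1-s)s^T\le\frac{2q}T .$$
So (9) gives $q^2\le6K_nq/T$, that is, $q\le6K_n/T$.

In the other direction, reversibility and Cauchy–Schwarz give, for every $r$,
$$P^0_\eta(X_T\in B_r)^2\le\mu(B_r)\sum_y\frac{P^0_\eta(X_T=y)^2}{\mu(y)}=\mu(B_r)\,q.\tag{11}$$
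Take $r=3N_n$. Since $T\le T_n$, the left side is at least $(1-e_n(0))^2$, which tends to $1$. Also $\mu(B_r)\le Te^{C\ell(T)}$. Hence $q\ge T^{-1}e^{-C\ell(T)}$. In both bounds the fixed factor $\mu(0)$ is absorbed in the error for large $T$. ∎

**Proof of (c).** Given a large $r$, let $n$ be the largest power of two with $3N_n\le r$. Then
$$E^0_\eta\tau_r\ge T_n(1-e_n(0))\ge r^\psi e^{-C\ell(r)}.$$
Conversely, the commute time identity [12, Chapter 2] gives $E^0_\eta\tau_r\le\mu(B_{r+1})\,R$, where $R$ is the effective resistance from $0$ to $\mathbb Z^2\setminus B_r$. If $n'$ is the least power of two above $r$, then $R\le R_{n'}((n',0))\le K_{n'}$. This gives the upper bound. ∎

**Proof of (d).** With $n$ as in the proof of (b), we saw that $P^0_\eta(X_T\in B_{3N_n})\to1$, and $3N_n\le T^{1/\psi}e^{C\ell(T)}$. For the lower bound, take $r=\lfloor T^{1/\psi}e^{-A\ell(T)}\rfloor$ in (11). The right side is at most $e^{(C-\psi A)\ell(T)}$, with $C$ independent of $A$. It tends to zero if $A$ is large. ∎

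## References

1. S. Armstrong, A. Bou-Rabee and T. Kuusi, *Anomalous scaling limit of a Brownian particle in a log-correlated potential*, arXiv:2610.12335.
2. N. Berestycki, *An elementary approach to Gaussian multiplicative chaos*, Electron. Commun. Probab. 22 (2017).
3. M. Biskup, *Extrema of the two-dimensional discrete Gaussian free field*, arXiv:1712.09972.
4. M. Biskup, J. Ding and S. Goswami, *Return probability and recurrence for the random walk driven by two-dimensional Gaussian free field*, Comm. Math. Phys. 373 (2020), 45–106.
5. J. Ding, J. Dubédat, A. Dunlap and H. Falconet, *Tightness of Liouville first passage percolation for $\gamma\in(0,2)$*, arXiv:1904.08021.
6. J. Ding and J. Wang, *Tightness for random walks driven by the two-dimensional Gaussian free field at high temperature*, arXiv:2409.18492.
7. J. Dubédat and H. Falconet, *Liouville metric of star-scale invariant fields: tails and Weyl scaling*, arXiv:1809.02607.
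8. R. J. Duffin, *The extremal length of a network*, J. Math. Anal. Appl. 5 (1962), 200–215.
9. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010.
10. M. Ledoux, *The Concentration of Measure Phenomenon*, American Mathematical Society, 2001.
11. J. R. Lee, *Relations between scaling exponents in unimodular random graphs*, arXiv:2007.06548.
12. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
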